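\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title{On subdivision posets of polytope projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Baues}{\operatorname{Baues}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\step}[1]{\par\smallskip\emph{Step #1:}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\begin{abstract}
The nontrivial subdivisions induced by a projection of a $(d+k)$-polytope
onto a $d$-polytope form the Baues poset of the projection. For $d\le 1$
and for $k\le 2$ this poset is known to be homotopy equivalent to
$S^{k-1}$. We show that, for every other pair $(d,k)$, the homotopy types
that occur are exactly those of the finite complexes having $S^{k-1}$ as a
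homotopy retract.

As a consequence, the \emph{Generalized Baues Problem} is algorithmically
undecidable, already for projections of $5$-polytopes onto polygons.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which homotopy types occur among the subdivision
posets of polytope projections.

Let $\pi\colon P\to Q$ be a projection of a $(d+k)$-polytope onto a
$d$-polytope. Its \emph{Baues poset} $\Baues(\pi)$ consists of the
nontrivial subdivisions of $Q$ induced by faces of $P$, ordered by
refinement. The coherent subdivisions form a subposet which is a
$(k-1)$-sphere, the boundary of the fiber polytope of Billera and
Sturmfels~\cite{BS}. The \emph{Generalized Baues Problem} of Billera,
Kapranov, and Sturmfels~\cite{BKS} asks whether the whole poset has the
homotopy type of this sphere (see the survey~\cite{Reiner}).

It is easy to see that the sphere is always a homotopy retract of
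$\Baues(\pi)$ (Proposition~\ref{prop:retract}). Our main result says that
there is no other restriction.

\begin{Theorem}\label{thm:main}
Let $d\ge 2$ and $k\ge 3$, and let $X$ be a finite simplicial complex.
\begin{enumerate}
\item There is a projection $\pi$ of a $(d+k)$-polytope onto a
$d$-polytope with $\Baues(\pi)\simeq X$ if and only if $S^{k-1}$ is a
homotopy retract of $X$.
\item If $s\colon S^{k-1}\to X$ is any map with a left homotopy inverse,
then $\pi$ and the equivalence can be chosen so that the inclusion of the
coherent subdivisions corresponds to $s$, up to homotopy.
\end{enumerate}
\end{Theorem}

In \cite{BKS} the Baues poset was shown to be a homotopy sphere for $d=1$,
and Rambau and Ziegler~\cite{RZ} proved the same for $k\le 2$. Hence the
possible homotopy types are now known for all $d$ and $k$. For example, a
projection of a $5$-polytope onto a polygon can have Baues poset
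$S^2\times K$ or $S^2\sqcup K$, up to homotopy, for any nonempty finite
complex $K$. Every finitely presented group occurs as a fundamental group,
and every finitely generated abelian group occurs as the homology in any
prescribed degree $\ge 3$.

The problem has a positive answer for several special families. Edelman,
Rambau, and Reiner~\cite{ERR} settled the subdivisions of cyclic polytopes
of dimension at most $3$. This was extended to all dimensions in~\cite{RS},
and to projections between cyclic polytopes in~\cite{ARS}. The first
negative answer, with $d=2$ and $k=3$, is due to Rambau and
Ziegler~\cite{RZ}. Santos~\cite{Santos} later gave one with $P$ a simplex,
and Liu~\cite{Liu} one with $P$ a cube. These three counterexamples all
rest on showing that the poset is disconnected. Theorem~\ref{thm:main} is a
universality theorem in the spirit of Mn\"ev~\cite{Mnev}. It concerns
general polytopes $P$, and makes no claim about simplices or cubes. It
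also rules out any effective description of the projections for which the
answer is positive.

\begin{Theorem}\label{thm:undecidable}
No algorithm decides, for a rational $5$-polytope $P$ with a coordinate
projection $\pi$ onto a polygon, whether $\Baues(\pi)\simeq S^2$.
\end{Theorem}

We will prove Theorem~\ref{thm:main} by regarding an induced subdivision as
a compatible choice of cones in the normal fans of the fibers. This point
of view is due to Rambau and Ziegler~\cite{RZ}. We show that any system of
compatibility conditions which can be drawn in the plane, over a certain
fixed background, comes from a polytope. We then draw a system in which the
vertices of $X$ compete for shared resources, like Dijkstra's dining
philosophers~\cite{Dijkstra}. The sets of vertices that can succeed together
are the faces of $X$.

Section~\ref{sec:basics} fixes notation and collects the topological tools.
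Section~\ref{sec:homotopy} derives Theorem~\ref{thm:main} from two lemmas,
which are proved in Sections~\ref{sec:diagrams} and~\ref{sec:ears}.
Theorem~\ref{thm:undecidable} is proved in Section~\ref{sec:undecidable},
and Section~\ref{sec:problems} lists some open problems.

\section{Notation and Basic Facts}\label{sec:basics}

We may assume that $P\subset\R^d\times\R^k$ and that $\pi$ is the projection
to the first factor. The fiber over $q\in Q$ is a polytope
$P_q\subset\R^k$. A \emph{$\pi$-induced subdivision} is a collection of
faces $F$ of $P$ such that
\begin{itemize}
\item the images $\pi(F)$ are distinct, and are the cells of a polytopal
subdivision of $Q$, and
\item $\pi(F)\subseteq\pi(F')$ implies $F=F'\cap\pi^{-1}(\pi(F))$.
\end{itemize}
These collections are ordered by inclusion of their unions. The
\emph{trivial} one contains $P$ itself, and the others form $\Baues(\pi)$.

For a polytope $B\subset\R^k$ and a vector $\psi\in\R^k$, let $h_B(\psi)$ be
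the maximum of $\langle\psi,\cdot\rangle$ on $B$, and let $B^\psi$ be the
face where it is attained. Each $\psi\ne0$ defines a \emph{coherent}
subdivision, whose union meets every fiber $P_q$ in $P_q^\psi$.

By a \emph{fan} we always mean the normal fan of a polytope in $\R^k$, which
need not be full-dimensional. We regard a fan as a partition of $\R^k$ into
relatively open cones, with $c\le c'$ if $c$ lies in the closure of $c'$.
Tuples of cones are ordered componentwise. The normal fan of a Minkowski sum
is the common refinement of the normal fans of the summands. A nonzero
linear form defines a fan with three cones, which we identify with the signs
$-,0,+$. Thus $0<-$ and $0<+$.

A poset carries the topology of its order complex. We use Quillen's Fiber
Lemma, and the fact that pointwise comparable order-preserving maps are
homotopic~\cite[\S10]{Bjorner}. A space $S$ is a \emph{homotopy retract} of
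$X$ if some map $S\to X$ has a left homotopy inverse.

\begin{Proposition}\label{prop:retract}
The inclusion of the coherent subdivisions into $\Baues(\pi)$ has a left
homotopy inverse.
\end{Proposition}

\begin{proof}
Fix an interior point $q$ of $Q$. The union of a nontrivial induced
subdivision lies in the boundary of $P$, so it meets $P_q$ in a nonempty
proper face. This gives an order-preserving map from $\Baues(\pi)$ to the
face poset of $\partial P_q$. The coherent subdivisions correspond to the
nonzero cones of the common refinement of the normal fans of all
fibers~\cite{BS}. Our map sends such a cone to the normal cone of $P_q$
containing it, so its restriction is a homotopy equivalence of spheres.
\end{proof}

The following consequence of the Fiber Lemma is due to Babson
(see~\cite{SZ}).

\begin{Lemma}\label{lem:babson}
Let $\phi\colon Z\to Y$ be an order-preserving map of finite posets.
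Suppose that $\phi^{-1}(y)$ is contractible for all $y$, and that
$\phi^{-1}(y)\cap Z_{\ge z}$ is contractible whenever $\phi(z)\le y$. Then
$\phi$ is a homotopy equivalence.
\end{Lemma}

\begin{Lemma}\label{lem:cones}
Let $N$ be a fan, and let $K\subseteq\R^k$ be a convex set or a union of
cones of $N$. If $K$ is contractible, then so is the poset $N(K)$ of cones
that meet $K$.
\end{Lemma}

\begin{proof}
Send each point of $K$ to the cone containing it. The preimage of
$N(K)_{\ge c}$ is open in $K$, and is star-shaped about any point of
$c\cap K$. By McCord's theorem~\cite[Theorems 2 and 6]{McCord}, $K$ and
$N(K)$ are weakly homotopy equivalent.
\end{proof}

\begin{Lemma}\label{lem:leaf}
Let $N$ be a fan and $Y$ a finite poset. For $y\in Y$ let $K(y)$ be a
nonempty convex set, with $K(y')\subseteq\overline{K(y)}$ for $y'\le y$, and
suppose each $K(y)$ is relatively open. Then the projection
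\[
\{\,(y,c)\in Y\times N : c\cap K(y)\ne\emptyset\,\}\longrightarrow Y
\]
is a homotopy equivalence.
\end{Lemma}

\begin{proof}
The fiber over $y$ is $N(K(y))$. Given $y'\le y$ and a point
$x\in c'\cap K(y')$, let $D$ be a small open ball about $x$. The cones
$c\ge c'$ that meet $K(y)$ are exactly the cones that meet the nonempty
convex set $K(y)\cap D$. So Lemma~\ref{lem:cones} gives both hypotheses of
Lemma~\ref{lem:babson}.
\end{proof}

In this situation we call the coordinate $c$ a \emph{leaf}. The hypothesis
on $K$ holds, for instance, if $y$ is a tuple of cones and $K(y)$ is a
nonempty intersection of some fixed set of its coordinates.

\section{The Homotopy Types of Baues Posets}\label{sec:homotopy}

In this section we prove Theorem~\ref{thm:main}. Necessity in (i) is
Proposition~\ref{prop:retract}, and sufficiency follows from (ii). It is
enough to prove (ii) for $d=2$. Indeed, multiplying both $P$ and $Q$ by a
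simplex $\Delta$ changes neither the Baues poset nor its coherent part,
since the maximal cells of an induced subdivision of $Q\times\Delta$ come
from faces $F\times\Delta$.

\subsection*{Diagrams}
Let $H$ be a convex $2m$-gon, the \emph{hub}. Attach triangles
$E_1,\dots,E_m$, the \emph{ears}, to alternate sides of $H$, so that the
union $Q$ is a convex polygon. Cut each ear, parallel to its base, into a
trapezoid, its \emph{neck}, and a triangle, its \emph{tip}.

A \emph{diagram} is a finite family of \emph{variables} $a$. Each variable
has a fan $N_a$ and a compact connected polyhedral set $W_a\subseteq Q$, its
\emph{wire}. We require that there be \emph{background} variables
$0,1,\dots,m$, whose fans come from $k$-dimensional polytopes, with
\[
W_0=H\cup(\text{all necks}),\qquad W_i=E_i\quad(1\le i\le m).
\]
A \emph{state} is a choice of cones $c_a\in N_a$ such that, for every
$q\in Q$, the cones $c_a$ with $q\in W_a$ have a common nonzero point. A
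state is \emph{real} if all its cones have a common nonzero point.

\begin{Lemma}[Drawing Lemma]\label{lem:drawing}
For every diagram there is a projection $\pi$ of a $(k+2)$-polytope onto
$Q$ such that $\Baues(\pi)$ is isomorphic to the dual of the poset of
states. The coherent subdivisions correspond to the real states.
\end{Lemma}

\subsection*{Colors}
Let $\Sigma$ be the barycentric subdivision of the boundary of the
$k$-dimensional cross-polytope. Its vertices $1,\dots,m$ will be called
\emph{colors}. The cones over its faces form the Coxeter fan $N_0$ of type
$B_k$, with rays spanned by the nonzero vectors $\rho_i\in\{0,\pm1\}^k$. We
identify the nonzero cones of $N_0$ with the nonempty faces $C$ of $\Sigma$.
Every $\psi\ne0$ is uniquely of the form $\sum\psi_i\rho_i$, where all
$\psi_i\ge0$ and the support $\{i:\psi_i>0\}$ is a face. Let $\St_i$ be the
union of the closed cones containing $\rho_i$, with the origin removed. The
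form $\nu_i=\langle\rho_i,\cdot\rangle$ is positive on $\St_i$. Fix another
linear form $\mu_i$ that is positive on $\St_i$ and is not proportional to
$\nu_i$.

We may assume that $X$ is a flag complex (pairwise adjacent vertices span a
face), that $s$ is the inclusion of a subcomplex $\Sigma\subseteq X$, and
that there is a simplicial retraction $f\colon X\to\Sigma$. To arrange this,
use a mapping cylinder to make $s$ an inclusion of the boundary of the
cross-polytope. By the homotopy extension property there is a retraction.
Make it simplicial by relative simplicial approximation~\cite{Zeeman}, and
pass to barycentric subdivisions. We call $f(v)$ the color of the vertex
$v$. Note that the color $i$ is itself a vertex of $X$.

\subsection*{Forks}
For an edge $ij$ of $\Sigma$ and $\alpha,\beta>0$, consider the stellar
subdivision of $N_0$ at the ray through $\beta\rho_i+\alpha\rho_j$. It
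divides each cone $C\supseteq\{i,j\}$ according to the sign of
$\alpha\psi_i-\beta\psi_j$, and leaves the other cones intact. This
expression has constant sign on every cone of the subdivision. We call a
variable with this fan a \emph{fork on the edge $ij$}.

Put $\kappa_v=2$ for vertices $v$ of $\Sigma$, and $\kappa_v=1$ for the
other vertices of $X$. We introduce the following variables.
\begin{itemize}
\item For each edge $ij$ of $\Sigma$ there is a \emph{priority fork}, with
expression $\psi_i-\psi_j$.
\item If $v,w$ are nonadjacent in $X$ and their colors $i,j$ form an edge,
they share a \emph{public fork}, with expression
$\kappa_v\psi_i-\kappa_w\psi_j$. It is \emph{held} by $v$ on the cones where
this is positive, and by $w$ on the cones where it is negative.
\item If $v\ne w$ are nonadjacent in $X$ and have the same color $i$, they
share a \emph{private fork}, whose fan is that of the linear form $\mu_i$.
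One of the two vertices holds it on the cone $+$, and the other on the cone
$-$. If $i\in\{v,w\}$, then $i$ is the one that holds it on $+$.
\end{itemize}
Two vertices of $\Sigma$ never share a public or private fork. This gives
the following observation.

\begin{equation}\label{eq:real}
\parbox{0.85\textwidth}{If $\psi\ne0$ and $\psi_i=\max_j\psi_j$, then the
vertex $i$ holds each of its forks on the cone containing $\psi$.}
\end{equation}

Suppose that we are also given fans $N_1,\dots,N_m$. A \emph{configuration}
consists of
\begin{itemize}
\item a nonzero cone $C$ of $N_0$;
\item for each priority or public fork, a cone of its fan contained in $C$,
such that the cones of the priority forks have a common point $\psi$;
\item for each color $i$, a cone $b_i\in N_i$ that meets $C$; and
\item for each private fork of color $i$, a sign that $\mu_i$ takes on $b_i$.
\end{itemize}
The priority cones amount to a cone of the barycentric subdivision of $N_0$
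inside $C$, that is, to the weak order of the numbers $\psi_i$ for $i\in C$.
The colors $i$ with $\psi_i$ maximal are the \emph{leaders}. A vertex $v$ is
\emph{happy} if $f(v)\in C$ and $v$ holds all of its forks. A happy vertex
stays happy in every larger configuration. A configuration is \emph{legal}
if it obeys the following rule:
\begin{center}
\emph{every leader is the color of a happy vertex.}
\end{center}

\begin{Lemma}[Rule Lemma]\label{lem:rule}
Let $k\ge3$. There is a diagram with background fans $N_0,N_1,\dots,N_m$,
containing all the forks among its variables, with the following properties.
\begin{enumerate}
\item Each $N_i$, $i\ge1$, has a cone $\Omega_i\supseteq\St_i$ on which
$\mu_i$ takes all three signs.
\item Forgetting all variables except the background and the forks is a
homotopy equivalence from the states to the legal configurations.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
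Take the diagram of the Rule Lemma and the projection $\pi$ that the Drawing
Lemma associates with it. Then $\Baues(\pi)$ is homotopy equivalent to the
poset of legal configurations.

\step{1} We forget the priority forks. Let $Y$ be the poset of
configurations without priority cones that have at least one happy vertex.
We apply Lemma~\ref{lem:babson} to the forgetful map from the legal
configurations to $Y$.

Let $y\in Y$, and let $J\subseteq C$ be the set of colors of its happy
vertices. The fiber over $y$ consists of the cones of the barycentric
subdivision contained in
\[
K=\{\,\psi\in C : \text{every $i$ with $\psi_i$ maximal lies in $J$}\,\}.
\]
This union of cones is star-shaped about the point with coordinates $2$ on
$J$ and $1$ on $C\sm J$. So the fiber is contractible by
Lemma~\ref{lem:cones}.

Now let $z$ be a legal configuration over some $y'\le y$, with cone
$C'\subseteq C$. Extend its weak order to $C$ by placing $C\sm C'$, as a
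single class, below $C'$. The leaders do not change, so they lie in $J$.
This gives the least element above $z$ in the fiber over $y$. Hence the
forgetful map is a homotopy equivalence.

\step{2} For $y\in Y$ let $\Phi(y)$ be the set of happy vertices. Any two of
them have equal or adjacent colors. If they were nonadjacent in $X$, they
would share a fork and both hold it, which is impossible. Since $X$ is flag,
$\Phi$ is an order-preserving map to the poset of nonempty faces of $X$. We
claim that for each such face $\tau$ the poset
\[
U_\tau=\{\,y\in Y:\tau\subseteq\Phi(y)\,\}
\]
is contractible.

An element of $U_\tau$ has $C\supseteq f(\tau)$. The only other condition is
that each fork of a vertex $v\in\tau$ be held by $v$. No fork is shared by
two vertices of $\tau$, so these requirements do not conflict. We remove the
coordinates one at a time.

A private fork of some $v\in\tau$ has a prescribed sign. This sign is always
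available, because $f(v)\in C$ forces $b_{f(v)}=\Omega_{f(v)}$. Every other
private fork is a leaf, with $K=b_i$ for its color $i$. Once the private
forks are removed, each $b_i$ is a leaf with $K=C$. A public fork of some
$v\in\tau$ is a leaf with $K$ the part of $C$ on which $v$ holds it; this
part is nonempty since $f(v)\in C$. Every other public fork is a leaf with
$K=C$. By Lemma~\ref{lem:leaf}, $U_\tau$ is homotopy equivalent to the poset
of faces $C\supseteq f(\tau)$, which has a least element.

By the Fiber Lemma, $\Phi$ is a homotopy equivalence. Thus
$\Baues(\pi)\simeq X$.

\step{3} It remains to follow the coherent subdivisions. In a real state
every leader is itself a happy vertex, by~\eqref{eq:real}. So the set
$\Phi_0$ of happy vertices that belong to $\Sigma$ is nonempty, and
\[
\Phi\supseteq\Phi_0\subseteq C .
\]
All three sets depend monotonically on the state. Hence on the real states
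$\Phi$ is homotopic to the map $C$. The latter comes from a refinement of
fans, so it is a homotopy equivalence onto $\Sigma\subseteq X$. This proves
(ii).
\end{proof}

\section{Lemmas on Diagrams}\label{sec:diagrams}

This section proves the Drawing Lemma. A function on $Q$ is \emph{strictly
concave} on a subdivision if it is concave and its domains of linearity are
the $2$-cells of the subdivision. For a function that is affine on each
cell, this can be checked across each interior edge separately.

\begin{Lemma}\label{lem:fibers}
Let $\mathcal T$ be a triangulation of $Q$, and for each vertex $u$ let
$B(u)\subset\R^k$ be a $k$-polytope. Suppose that, for every $\psi\ne0$, the
piecewise linear extension $h_\psi$ of $u\mapsto h_{B(u)}(\psi)$ is strictly
concave on $\mathcal T$. Put
\[
P=\conv\bigcup_u\bigl(\{u\}\times B(u)\bigr).
\]
Then the Baues poset of $P\to Q$ is dual to the poset of choices of a normal
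cone of each $B(u)$ such that the three cones on every triangle have a
common nonzero point. The coherent subdivisions are the choices in which all
cones have a common nonzero point.
\end{Lemma}

\begin{proof}
Consider a linear functional on $\R^2\times\R^k$ with second component
$\psi\ne0$. By strict concavity, the face of $P$ that it selects is
\[
F(\sigma,\psi)=\conv\bigcup_{u\in\sigma}\bigl(\{u\}\times B(u)^\psi\bigr)
\]
for some cell $\sigma$ of $\mathcal T$, and every pair $(\sigma,\psi)$
occurs. A functional with $\psi=0$ selects either $P$ or a face lying over
$\partial Q$. So a nontrivial induced subdivision is a choice of one face
$F(\sigma,\psi_\sigma)$ over each triangle $\sigma$, such that these faces
agree over common vertices. It is therefore determined by its faces of the
polytopes $B(u)$, and the order is inclusion of these faces. Passing to
normal cones gives the lemma.
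\end{proof}

\begin{proof}[Proof of the Drawing Lemma]
Choose polytopes $B_a$ with normal fans $N_a$. We may assume that the
background polytopes contain the origin in their interiors, and that $B_i$
lies in the interior of $B_0$ for $1\le i\le m$. We construct piecewise
linear functions $w_a\ge0$ on $Q$ and put
\[
B(q)=\sum_a w_a(q)B_a,\qquad h_\psi(q)=\sum_a w_a(q)\,h_{B_a}(\psi).
\]
It suffices to consider unit vectors $\psi$. By compactness, the estimates
below are uniform in $\psi$.

\step{1} We begin with the background. Let $B(q)=B_0$ on the hub. On the ear
$E_i$ let $B(q)$ be $B_0$ on the base, $B_i$ on the cut, and $\frac12B_i$ at
the apex, and interpolate linearly in between. Give the ear height $1$, and
let the cut have distance $\epsilon$ from the apex. Going from the hub
towards the apex, the successive slopes of $h_\psi$ are
\[
0,\qquad
\frac{h_{B_i}(\psi)-h_{B_0}(\psi)}{1-\epsilon},\qquad
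-\frac{h_{B_i}(\psi)}{2\epsilon}.
\]
They decrease strictly if $\epsilon$ is small. We may take $\epsilon$ small,
because moving the wires by a piecewise linear homeomorphism does not change
the states. Then $h_\psi$ is positive, and is strictly concave on the
subdivision into the hub, the necks, and the tips.

\step{2} Next we refine. Subdivide barycentrically, and multiply the values
of all $w_a$ by $1+\eta$ at the centers of the $2$-cells and by $1+\eta^2$
at the midpoints of the edges. Across an old edge, the bend of $h_\psi$
changes by $O(\eta)$. Across a new edge from a center to an old vertex there
is a concave bend of order $\eta$. Across a new edge from a center to a
midpoint there is a concave bend of order $\eta^2$. So for small $\eta$ we
again have strict concavity, and the sets $\{w_a>0\}$ have not changed.

By repeating this we obtain a triangulation $\mathcal T$ of arbitrarily
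small mesh $\delta$. By compactness we can take $\delta$ so small that any
family of wires within distance $2\delta$ of one point has a common point.

\step{3} For each variable $a$ outside the background, give $w_a$ a small
positive value at the vertices of all triangles that meet $W_a$, and the
value $0$ at the other vertices. If these values are small enough, strict
concavity persists, and Lemma~\ref{lem:fibers} applies.

\step{4} Say that $a$ is \emph{present} at a vertex $u$ if $w_a(u)>0$. A
normal cone of $B(u)$ is the same as a choice of cones with a common point,
one for each variable present at $u$. For every $a$ the set $\{w_a>0\}$ is
connected, so the vertices where $a$ is present span a connected subgraph of
$\mathcal T$. Distinct cones of $N_a$ are disjoint. Hence any choice as in
Lemma~\ref{lem:fibers} uses the same cone $c_a$ at all of these vertices.
The remaining condition is that, on each triangle, the cones of the
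variables present at its vertices have a common nonzero point.

By the choice of $\delta$, the wires of the variables present on one
triangle have a common point. Conversely, all variables whose wires contain
a point $q$ are present on some triangle containing $q$; if $q$ lies in a
neck, take the triangle in that neck. So the condition says exactly that
$(c_a)$ is a state.
\end{proof}

\section{Lemmas for the Ears}\label{sec:ears}

This section proves the Rule Lemma. The ear $E_i$ will enforce the rule for
the color $i$. We write the rule as a list of clauses, and check each clause
by a chain of conditions on three signs, as in the usual reduction of long
clauses to clauses of length three. Until the wires are drawn we fix $i$,
and write $\nu=\nu_i$.

For a facet $T$ of $\Sigma$ and $j\in T$, let $\lambda^T_j$ be the linear
form that agrees with $\psi\mapsto\psi_j$ on the closed cone $\overline T$.
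The \emph{inputs} of the ear are the variable $0$ and the priority and
public forks on the edges at $i$. To each input we attach new variables,
called \emph{columns}, each with the fan of a linear form:
\begin{itemize}
\item to the variable $0$, the forms $\lambda^T_j$ for all facets $T\ni i$
and all $j\in T$;
\item to a fork with expression $\alpha\psi_i-\beta\psi_j$, the forms
$\alpha\lambda^T_i-\beta\lambda^T_j$ for all facets $T\supseteq\{i,j\}$.
\end{itemize}
The private forks of color $i$ also count as columns, attached to no input.
Different columns may have the same form. No column is proportional to
$\nu$: each column of an input vanishes somewhere on $\St_i$, and $\mu_i$
was chosen in this way. Arrange the columns from left to right, keeping
those of each input together.

A \emph{clause} is specified by a facet $T\ni i$ together with a choice, for
every vertex $v$ of color $i$, of one fork of $v$ that is private or lies on
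an edge of $T$. Its \emph{literals} are the following columns, taken with
the indicated signs:
\begin{itemize}
\item $-\lambda^T_j$, for $j\in T$;
\item $\lambda^T_j-\lambda^T_i$, for $j\in T\sm\{i\}$, from the priority
forks;
\item for each $v$, the chosen fork if it is private, and otherwise its
column for $T$, signed so as to be positive where $v$ holds the fork.
\end{itemize}
We number the literals $\ell_1,\dots,\ell_n$ from left to right. Two linear
forms are \emph{transversal} if they are linearly independent modulo $\nu$.
In that case all nine pairs of signs occur in the half-space $\nu>0$.

\begin{Lemma}\label{lem:row}
For each clause there are linear forms $a_0,\dots,a_n$ with the following
properties.
\begin{enumerate}
\item Each $a_t$ is transversal to every column.
\item On $\St_i$ we have $a_0<0<a_n$.
\item For $1\le t\le n$, a triple of signs of $(a_{t-1},\ell_t,a_t)$ occurs
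in the half-space $\nu>0$ if and only if
\begin{equation}\label{eq:link}
a_{t-1}>0\quad\text{or}\quad\ell_t>0\quad\text{or}\quad a_t<0 .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that all literals are $\le0$ at some $\psi\ne0$. Then
$\psi\in\overline T$ and $\psi_i$ is maximal, yet the vertex $i$ does not
hold its chosen fork. This contradicts~\eqref{eq:real}. So the literals
positively span the dual space, and we can write
\[
\sum_{t=1}^n\gamma_t\ell_t=(n+2)\,\nu\qquad\text{with all }\gamma_t>0.
\]
Let $g$ be a linear form with $|g|<\nu$ on $\St_i$, and put
\[
a_0=g-\nu,\qquad a_t=a_{t-1}+\gamma_t\ell_t-\nu .
\]
Then $a_n=g+\nu$, which gives (ii). Modulo $\nu$, the forms make up a space
of dimension $k-1\ge2$, in which the columns span finitely many lines. So a
generic $g$ gives (i). On the hyperplane $\nu=1$ the pair
$(a_{t-1},\ell_t)$ takes all values in $\R^2$. If both values are $\le0$,
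then $a_t<0$. If one of them is positive, we can give $a_t$ any sign without
changing the signs of the two. This is (iii).
\end{proof}

The forms $a_t$ of all clauses become further variables, the
\emph{accumulators}. We call $a_0$ and $a_n$ \emph{outer}, and the others
\emph{inner}. The next lemma provides the background fan of the ear.

\begin{Lemma}\label{lem:cap}
There is a $k$-polytope whose normal fan $N_i$ has a maximal cone $\Omega_i$
with the following properties.
\begin{enumerate}
\item $\St_i\subseteq\Omega_i$, and $\nu>0$ on
$\overline{\Omega_i}\sm\{0\}$.
\item Every sign vector that $\mu_i$, the columns, and the accumulators take
in the half-space $\nu>0$ is taken in $\Omega_i$.
\item All these forms have constant sign on every other cone of $N_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z$ be the zonotope with $h_Z=\sum|\ell|$, where $\ell$ runs over the
forms in question. It is $k$-dimensional, because the $\lambda_j^T$ span the
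dual space. Take the polytope $\conv(Z\cup\{R\rho_i\})$. The normal cone of
its vertex $R\rho_i$ is $\Omega_i=\{R\nu>h_Z\}$. For large $R$ this cone
contains any given compact subset of the half-space $\nu>0$, and (i) and
(ii) follow. For $\psi\notin\Omega_i$, the face selected by $\psi$ meets $Z$
in $Z^\psi$. This face of $Z$ determines all the signs $\ell(\psi)$, which
gives (iii).
\end{proof}

\subsection*{The wires}
Fix an interior point $o$ of the hub. For each edge $ij$ of $\Sigma$, the
wire of the priority fork is an arc from the neck of $E_i$ through $o$ to
the neck of $E_j$. The wires of the public forks on $ij$ run alongside it,
disjoint from it and from each other, and avoid $o$. We put all these arcs
in general position. Thus they are disjoint in the necks, and no point other
than $o$ lies on three of them.

In the neck of $E_i$, each input fork ends at a point. Choose one more point
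of the neck to serve as the end of the input $0$. From the end of each
input, the wires of its columns run into the tip. Apart from these starting
points they meet neither each other nor the wires of the input forks. The
wires of the private forks are further parallel arcs, lying in the interior
of the tip. We take the left-to-right order of the columns to be the order
in which they are drawn.

For each clause we draw a \emph{row}. This is an arc that starts in the neck
to the left of everything drawn so far, crosses all columns in the interior
of the tip, and returns to the neck on the right. The rows are nested, hence
disjoint. On the row we mark distinct points $q_1,\dots,q_n$ in this order,
with $q_t$ on the column of $\ell_t$. (If one column gives two literals, the
row meets it again in a small zigzag.) These points cut the row into $n+1$
closed arcs, which are the wires of $a_0,\dots,a_n$. Only the outer
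accumulators enter the neck. This completes the diagram.

Call the ear $E_i$ \emph{active} if its background cone $b_i$ is $\Omega_i$.

\begin{Lemma}\label{lem:states}
A state of this diagram is the same as a configuration together with signs
for the columns of the inputs and for the accumulators, subject to the
following conditions in each ear $E_i$.
\begin{enumerate}
\item For each input, with cone $c$, the signs of its columns are those of
some point of $c\cap b_i$.
\item The sign of each outer accumulator is taken somewhere on $C\cap b_i$.
\item If the ear is not active, each accumulator has the sign that it takes
on $b_i$.
\item If the ear is active, then \eqref{eq:link} holds for every clause and
every $t$.
\end{enumerate}
Moreover, the set $c\cap b_i$ in \textup{(i)} is nonempty in every
configuration.
\end{Lemma}

\begin{proof}
We go through the points of $Q$. In the hub, the cone of each fork must lie
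in $C$, and at $o$ the priority cones must have a common point. Any other
crossing involves forks on two different edges. It imposes no further
condition, because the ratios $\psi_i/\psi_j$ along two different edges of
$C$ can be prescribed independently.

In the neck of $E_i$ the cone $b_i$ must meet $C$, and it must meet the cone
$c$ of each input. The second condition follows from the first. Indeed, if
$i\in C$ then $C\subseteq\Omega_i=b_i$, and if $i\notin C$ then $c=C$. The
ends of the inputs give (i), and the ends of the rows give (ii). The other
points of the neck add nothing.

In the tip, each column and accumulator must have a sign that it takes on
$b_i$. If the ear is not active, then all these signs are determined by
Lemma~\ref{lem:cap}(iii), and there is no other condition. If it is active,
then by Lemmas~\ref{lem:row} and~\ref{lem:cap}(ii) the point $q_t$ imposes
\eqref{eq:link}, and the other crossings impose nothing.
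\end{proof}

\begin{proof}[Proof of the Rule Lemma]
Part (i) is contained in Lemma~\ref{lem:cap}. For part (ii), let $Y_1$ be
the poset of legal configurations equipped with signs for the columns of the
inputs and for the outer accumulators, subject to conditions (i) and (ii) of
Lemma~\ref{lem:states}. The columns of one input, taken together, form a
leaf with $K=c\cap b_i$. Each outer accumulator is a leaf with
$K=C\cap b_i$. By Lemma~\ref{lem:leaf}, the poset $Y_1$ is homotopy
equivalent to the poset of legal configurations under the forgetful map. It
remains to show that forgetting the inner accumulators is a homotopy
equivalence from the states to $Y_1$.

\step{1} Consider any configuration with column signs as in
Lemma~\ref{lem:states}(i). We claim that the rule fails for the color $i$ if
and only if some clause of $E_i$ has no positive literal.

The columns of the input $0$ have the signs of a point of $C$. So the
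literals $-\lambda_j^T$ are all $\le0$ exactly when $C\subseteq T$. In that
case the columns for $T$ report the signs of their forks. Hence a clause has
no positive literal exactly when $C\subseteq T$, the color $i$ is a leader,
and no vertex of color $i$ holds its chosen fork. This violates the rule.

Conversely, let $i$ be a leader with no happy vertex of color $i$. Every
vertex of color $i$ holds its public forks on the edges $ij$ with
$j\notin C$. So it fails to hold some fork that is private or lies on an
edge of $C$. These forks, with any facet $T\supseteq C$, specify a clause
with no positive literal.

\step{2} The configuration of a state is legal. Otherwise some clause of
some ear $E_i$ has no positive literal, and $i\in C$. Then the ear is active
and $C\subseteq\St_i$, so that $a_0<0<a_n$. But \eqref{eq:link} gives
successively $a_1<0,\dots,a_n<0$, a contradiction. So the forgetful map
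takes values in $Y_1$.

\step{3} We show that the fiber over $y\in Y_1$ is contractible. In an ear
that is not active, the accumulators are determined. The fiber is therefore
a product, over the clauses of the active ears, of the posets $A$ of sign
vectors $(a_1,\dots,a_{n-1})$ that satisfy \eqref{eq:link} for all $t$.

By Step 1 the clause has a positive literal $\ell_r$. So $A$ contains the
vector with
\[
a_1=\dots=a_{r-1}=-,\qquad a_r=\dots=a_{n-1}=+ .
\]
We contract $A$ to this vector. Suppose $r>1$. The coordinate $a_{r-1}$
occurs only in the conditions for $t=r$ and $t=r-1$. The first of these
holds in any case, and the second can only benefit from $a_{r-1}$ being
negative. So we may replace the value $+$ of $a_{r-1}$ by $0$, and then the
value $0$ by $-$. Each of these maps is order-preserving and comparable with
the identity. Now the condition for $t=r-1$ holds in any case, and we
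continue in the same way with $a_{r-2},\dots,a_1$. Symmetrically, we move
$a_r,\dots,a_{n-1}$ to $+$, one after the other.

\step{4} Let $z$ be a state over some $y'\le y$. We show that the part of
the fiber over $y$ that lies above $z$ has a least element. If an ear is not
active in $y$, then it is not active in $z$. Its accumulators are determined
by $b_i$, so their signs over $y$ are at least those in $z$.

If an ear is active in $y$, then its cone $b_i$ in $z$ is $\Omega_i$ or a
nonzero face of $\Omega_i$. In both cases $\nu_i>0$ on $b_i$, so the signs
in $z$ satisfy \eqref{eq:link}. Strict inequalities persist when we pass to
larger sign vectors. Hence we may keep the inner accumulators of $z$ in this
ear. These choices give the least element.

Lemma~\ref{lem:babson} now completes the proof.
\end{proof}

\section{The Generalized Baues Problem is Undecidable}\label{sec:undecidable}

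It follows from work of Novikov that no algorithm decides whether a finite
simplicial complex is contractible; see the appendix of~\cite{Tancer} for a
proof. We reduce this question to the Generalized Baues Problem.

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $K$ be a nonempty finite simplicial complex, and take $k=3$. Let $X$ be
the one-point union of $\Sigma$ and the barycentric subdivision of $K$. This
is a flag complex, and collapsing the second part to the common vertex is a
simplicial retraction onto $\Sigma$.

The construction of Sections~\ref{sec:homotopy}--\ref{sec:ears} can be
carried out by an algorithm, with rational data throughout. The wires are
polygonal arcs, and the $\gamma_t$ solve a rational linear program. The form
$g$, the mesh, and the small and large parameters are chosen one after
another. Each choice is subject to a condition expressible in the
first-order theory of the reals, and rational values satisfying it exist, so
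a search will find them.

We obtain a rational $5$-polytope with a projection $\pi$ onto a polygon
such that $\Baues(\pi)\simeq S^2\vee K$. This space is homotopy equivalent
to $S^2$ exactly when $K$ is simply connected and has trivial reduced
homology, that is, exactly when $K$ is contractible.
\end{proof}

\section{Open Problems}\label{sec:problems}

We close with three questions that our method leaves unanswered.

\begin{enumerate}
\item Which homotopy types occur when $P$ is a simplex or a cube, that is,
for subdivisions of point configurations and for zonotopal tilings? In
particular, is the Generalized Baues Problem undecidable in these cases? The
Drawing Lemma relies on the freedom to choose the fibers, which is not
available there.

\item The counterexample of~\cite{RZ} can be taken to be a nondegenerate
projection of a simplicial polytope. Ours are very degenerate, since many
fibers have the same normal fan. Does Theorem~\ref{thm:main} hold for
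generic projections of simplicial polytopes?

\item Our list of clauses can be exponentially long. For fixed $k$, can the
number of vertices of $P$ be bounded by a polynomial in the size of the
flag complex $X$ of Section~\ref{sec:homotopy}?
\end{enumerate}

\end{document}
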